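\documentclass[leqno,a4paper,10pt]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the left-orderable Rips construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Steenbock's theorem that every finitely generated group is a quotient, with finitely generated kernel, of a left-orderable small cancellation group. We choose the relators in Wise's version of the Rips construction so that the resulting group maps onto a free group with free kernel. This makes the group left-orderable, and even locally indicable. The kernel of the Rips construction is generated by four elements.
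\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{left-orderable} if it has a total order in which $g<h$ implies $fg<fh$ for all elements $f,g,h$. Free groups are left-orderable, and so is every extension of one left-orderable group by another, see \cite{CR16}. Small cancellation conditions, on the other hand, give no control over orderability: there are torsion-free small cancellation groups with a left-order and others without one \cite[Section 3]{Ste23}. Steenbock showed that left-orderability is nevertheless compatible with the construction of Rips \cite{Rip82}, which is the standard source of small cancellation groups with unusual subgroups. In this paper we give a simpler proof of his theorem.

\subsection{Subgroups of left-orderable small cancellation groups}
By a small cancellation group we mean a group with a $C'(1/6)$-presentation, which may have infinitely many relators, see Section~\ref{S:sc}. We prove \cite[Theorem 1.1]{Ste23} in the following stronger form.

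\begin{thm}\label{IT:Rips}
For every group $Q$ generated by $n<\infty$ elements there is a short exact sequence
$$1\rightarrow N\rightarrow G\rightarrow Q\rightarrow 1$$
in which
\begin{itemize}
\item $G$ is a small cancellation group on $n+4$ generators,
\item $N$ is generated by four elements,
\item $G$ maps onto a free group of rank two with free kernel. In particular, $G$ is left-orderable.
\end{itemize}
If $Q$ is finitely presented, the small cancellation presentation of $G$ can be taken to be finite.
\end{thm}

\begin{rem}
The groups $G$ and $N$ of \cite{Ste23} are given with $2n+10$ and $n+10$ generators, respectively. Here the number of generators of $N$ does not depend on $Q$.
\end{rem}

\begin{rem}
Orderable variants of the Rips construction also arise from special cube complexes \cite{HW08}, by passing to subgroups of the group that the construction produces, see \cite[Proposition 7.2]{AM15} and \cite[Section 3]{Bri16}. These subgroups are bi-orderable, but they do not come with small cancellation presentations.
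\end{rem}

The shape of our presentation is due to Wise \cite{Wis03}, see also \cite[Section 5.1]{CW09}. He modified the relators of Rips so that $G$ is an HNN-extension of a free group. Steenbock also uses such an HNN-extension, and we take from him the device of writing the same long word, in different letters, on the two sides of a relation. He then puts two of the explicit left-orders of \v{S}uni\'c \cite{Sun13} on the base group and verifies the criterion of Bludov and Glass \cite[Theorem B]{BG09} for all their conjugates. This verification is a long case analysis and makes up most of his proof.

Our proof compares no orders. We arrange the relations so that, once some generators are deleted and two others are identified, the two sides of each relation become the same word. This defines a homomorphism from $G$ to a free group. It is far from injective on the base group of the HNN-extension, but it is injective on the associated subgroups, and that is enough for its kernel to be free. Apart from basic properties of free groups, the only result we quote in the proof is the structure theorem for groups acting on trees.

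\subsection{Groups that are not locally indicable}
Recall that a group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\mathbb Z$. The groups $G$ of Theorem~\ref{IT:Rips} have this property, see Remark~\ref{R:li}. A small change to the construction gives left-orderable groups that do not.

\begin{prop}\label{IP:embedding}
Let $Q$ be a finitely generated group, and let $P$ be a left-orderable group with a small cancellation presentation on finitely many generators. Then $Q\cong G/N$, where $G$ is a finitely generated left-orderable small cancellation group and $N$ is a finitely generated normal subgroup that contains a copy of $P$. If the presentations of $P$ and $Q$ are finite, so is that of $G$.
\end{prop}

If $P$ is the perfect group of \cite[Proposition 4.1]{Ste23}, then neither $G$ nor $N$ is locally indicable, and we recover \cite[Proposition 1.7]{Ste23}. This consequence is the only place where we rely on a result of \cite{Ste23}.

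\section{Left-ordered groups}

\subsection{Extensions}\label{S:extensions}
Let $\rho\colon G\to L$ be a homomorphism, and suppose that $L$ and $\ker\rho$ are left-ordered. Call $g\in G$ positive if $\rho(g)>1$ in $L$, or if $\rho(g)=1$ and $g>1$ in $\ker\rho$. Products of positive elements are positive, and for $g\neq1$ exactly one of $g$ and $g^{-1}$ is positive. Hence, setting $g<h$ whenever $g^{-1}h$ is positive defines a left-order on $G$.

\subsection{A combination lemma}
We need the following case of the structure theorem of Bass--Serre theory.

\begin{thm}[{\cite[Section I.5.4, Theorem 13]{Ser80}}]\label{T:tree}
A group that acts on a tree without inversions and with trivial edge stabilisers is the free product of a free group and some of its vertex stabilisers.
\end{thm}

The next lemma is a standard consequence. The same argument is commonly used to show that a double of a free group is free-by-free.

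\begin{lem}\label{L:combination}
Let $\rho\colon F\to L$ be a homomorphism of groups. Let $h_1,h_2,\ldots$ and $k_1,k_2,\ldots$ be elements of $F$ such that $\rho(h_j)=\rho(k_j)$ for all $j$, and such that $\rho(h_1),\rho(h_2),\ldots$ freely generate a free subgroup of $L$. Then
$$G=\langle F,t\mid th_jt^{-1}=k_j \hbox{ for all $j$}\rangle$$
is an HNN-extension of $F$, and $\rho$ extends to $G$ by $\rho(t)=1$. The kernel of the extended map is a free product of a free group and conjugates of subgroups of $F$. In particular, it is free if $F$ is free.
\end{lem}

\begin{proof}
Every non-empty reduced word in the $h_j$ has non-trivial image under $\rho$. Thus the $h_j$ freely generate a free subgroup $H$ of $F$, and $\rho$ is injective on $H$. For the same reason the $k_j$ freely generate a free subgroup $K$. So $h_j\mapsto k_j$ defines an isomorphism $H\to K$, and $G$ is the corresponding HNN-extension. As $\rho(h_j)=\rho(k_j)$, we can extend $\rho$ by $\rho(t)=1$.

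The group $G$ acts without inversions on its Bass--Serre tree. The vertex stabilisers are the conjugates of $F$ and the edge stabilisers are the conjugates of $H$. The normal subgroup $\ker\rho$ intersects $H$ trivially, hence it intersects every conjugate of $H$ trivially. Theorem~\ref{T:tree} therefore applies to $\ker\rho$. The last assertion holds because subgroups and free products of free groups are free.
\end{proof}

\section{Small cancellation groups}\label{S:sc}

We write $|w|$ for the length of a word $w$. Given a set of cyclically reduced words, consider all cyclic permutations of these words and of their inverses. A \emph{piece} is a common prefix of two distinct such permutations. The set satisfies the \emph{$C'(1/6)$-condition} if $|p|<|v|/6$ whenever a piece $p$ is a prefix of such a permutation $v$, see \cite[Section V.2]{LS01}. As in \cite{Ste23}, we also ask that all words in the set have length greater than $6$.

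Let $m_1,m_2,\ldots$ be a finite or infinite sequence of integers with
\begin{equation}\label{E:m}
m_j\geqslant 14 \quad\hbox{and}\quad m_{j+1}>2m_j \quad\hbox{for all $j$.}
\end{equation}
We use the following words, which are of the kind introduced in \cite{Rip82}:
\begin{equation}\label{E:w}
w_j(a,b)=a\,b^{m_j}\,a\,b^{m_j+1}\,a\cdots a\,b^{2m_j}\,a.
\end{equation}
By \eqref{E:m}, no exponent of $b$ is used twice in the whole family.

\begin{lem}\label{L:free}
The words $w_j=w_j(a,b)$ freely generate a free subgroup of the free group $F(a,b)$.
\end{lem}

\begin{proof}
Nothing cancels in $w_jw_k$ or in $w_j^{-1}w_k^{-1}$. If $j\neq k$, the longest common prefix of $w_j$ and $w_k$ has the form $ab^i$, and their longest common suffix has the form $b^ia$. So in a non-empty reduced product of the $w_j^{\pm1}$, each factor loses at most its first and its last letter $a^{\pm1}$. Each factor has more than two such letters, so the product is non-trivial.
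\end{proof}

\begin{lem}\label{L:sc}
Let $s_1,s_2,\ldots$ be non-empty reduced words in an alphabet that contains the letters $a,b,c,t$. Suppose that $|s_j|\leqslant m_j$, that $s_j$ neither starts nor ends with $a^{\pm1}$, and that $s_j$ has no subword $b^{\pm2}$ or $c^{\pm2}$. Then the words
$$R_j=s_j\;w_j(a,b)\;t^{-1}\,w_j(a,c)^{-1}$$
are cyclically reduced and satisfy the $C'(1/6)$-condition.
\end{lem}

\begin{proof}
The words $R_j$ are cyclically reduced because $w_j$ starts and ends with $a$, whereas $s_j$ neither starts nor ends with $a^{\pm1}$.

Call the words $(ab^ia)^{\pm1}$ and $(ac^ia)^{\pm1}$ with $i\geqslant2$ \emph{markers}. The markers in the cyclic word $R_j$ are $ab^ia$ and $(ac^ia)^{-1}$ for $m_j\leqslant i\leqslant 2m_j$, and those in $R_j^{-1}$ are their inverses. So each marker occurs at most once in the whole family of cyclic words $R_j^{\pm1}$. It follows that a piece contains no marker.

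The letters $a^{\pm1}$ of $w_j(a,b)$ and $w_j(a,c)^{-1}$ cut the cyclic word $R_j$ into segments $b^i$, $c^{-i}$, $s_j$ and $t^{-1}$, each of length at most $2m_j$. Of any two consecutive segments, at least one is a power of $b$ or $c$. Hence a subword that contains three of the cutting letters contains a marker. A piece $p$ in the cyclic word $R_j$ thus consists of at most two cutting letters and parts of at most three segments, and the same is true in $R_j^{-1}$. As $|R_j|>2\sum_{i=m_j}^{2m_j}i>3m_j^2$ and $m_j\geqslant14$, we obtain
\[
|p|\leqslant 6m_j+2<7m_j\leqslant \tfrac12m_j^2<\tfrac16|R_j|. \qedhere
\]
\end{proof}

\section{Rips construction}

We now prove Theorem~\ref{IT:Rips}, and then Proposition~\ref{IP:embedding}.

\subsection{The presentation}\label{S:presentation}
Write
$$Q=\langle x_1,\ldots,x_n\mid r_1,r_2,\ldots\rangle,$$
where the $r_i$ are reduced words, finite in number if $Q$ is finitely presented. Let $a,b,c,t$ be four new letters. Let $s_1,s_2,\ldots$ be a list of all the words
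\begin{equation}\label{E:s}
x^{-1}tx,\qquad t\,z^{-1}x^{-1}zx,\qquad t\,r_i,
\end{equation}
where $x\in\{x_1^{\pm1},\ldots,x_n^{\pm1}\}$, $z\in\{a,b,c\}$ and $i\geqslant1$. Choose integers $m_j\geqslant|s_j|$ that satisfy \eqref{E:m}, let $w_j$ be given by \eqref{E:w}, and define
\begin{equation}\label{E:G}
G=\big\langle x_1,\ldots,x_n,a,b,c,t\;\big|\; s_j=w_j(a,c)\,t\,w_j(a,b)^{-1}\hbox{ for all $j$}\big\rangle.
\end{equation}
The relators of this presentation are the words $R_j$ of Lemma~\ref{L:sc}, and the words \eqref{E:s} meet the assumptions of that lemma. So $G$ is a small cancellation group. If there are finitely many $r_i$, the presentation is finite.

\begin{prop}\label{P:quotient}
The subgroup $N=\langle a,b,c,t\rangle$ is normal in $G$, and $G/N\cong Q$.
\end{prop}

\begin{proof}
By \eqref{E:G}, every $s_j$ lies in $N$. The first two types of words in \eqref{E:s} then show that $x^{-1}Nx\subseteq N$ for all $x\in\{x_1^{\pm1},\ldots,x_n^{\pm1}\}$. Thus $N$ is normal. If we set $a=b=c=t=1$ in \eqref{E:G}, the relations of the first two types become trivial, and those of the third type become $r_i=1$.
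\end{proof}

\subsection{Construction of left-orders}\label{S:orders}
Let $F$ be the free group on $x_1,\ldots,x_n,a,b,c$, and define $\rho\colon F\to F(a,b)$ by
$$\rho(a)=a,\qquad \rho(b)=\rho(c)=b,\qquad \rho(x_1)=\cdots=\rho(x_n)=1.$$

\begin{prop}\label{P:kernel}
The map $\rho$ extends to an epimorphism $G\to F(a,b)$ with free kernel.
\end{prop}

\begin{proof}
Each word in \eqref{E:s} has the form $s_j=v_j^{-1}t\,u_j$, where $(u_j,v_j)$ is one of the pairs
$$(x,\,x),\qquad (z^{-1}x^{-1}zx,\,1),\qquad (r_i,\,1).$$
In all three cases $u_j$ and $v_j$ are elements of $F$ with $\rho(u_j)=\rho(v_j)=1$. The $j$-th relation of \eqref{E:G} can be rewritten as
$$th_jt^{-1}=k_j,\qquad\hbox{where } h_j=u_j\,w_j(a,b) \hbox{ and } k_j=v_j\,w_j(a,c).$$
We have $\rho(h_j)=w_j(a,b)=\rho(k_j)$, and these words freely generate a free subgroup of $F(a,b)$ by Lemma~\ref{L:free}. Lemma~\ref{L:combination} now gives the claim.
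\end{proof}

\begin{proof}[Proof of Theorem~\ref{IT:Rips}]
The small cancellation presentation is \eqref{E:G}, and the exact sequence is given by Proposition~\ref{P:quotient}. By Proposition~\ref{P:kernel}, the group $G$ maps onto $F(a,b)$ with free kernel. Free groups are left-orderable, so $G$ is left-orderable by Section~\ref{S:extensions}.
\end{proof}

\begin{rem}\label{R:li}
A non-trivial subgroup of $G$ either has non-trivial image in $F(a,b)$ or lies in $\ker\rho$. In both cases it maps onto a non-trivial free group, hence onto $\mathbb Z$. So $G$ is locally indicable.
\end{rem}

\subsection{Embedding groups that are not locally indicable}
For this variant we use one more classical fact: a free product of any family of left-orderable groups is left-orderable, see for instance \cite{DS20}.

\begin{proof}[Proof of Proposition~\ref{IP:embedding}]
Let $P=\langle Y\mid T\rangle$ be the given presentation, where $Y$ is a finite set of new letters. We repeat the construction of Section~\ref{S:presentation}, but let $z$ range over $\{a,b,c\}\cup Y$ in \eqref{E:s}, and we add the generators $Y$ and the relators $T$ to \eqref{E:G}.

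The relators $R_j$ satisfy the $C'(1/6)$-condition by Lemma~\ref{L:sc}, and the relators in $T$ do so by assumption. No two letters of $Y^{\pm1}$ are adjacent in a cyclic word $R_j$. So a piece shared by the two families has length at most $1$, while all relators have length greater than $6$. Hence $G$ is a small cancellation group. The proof of Proposition~\ref{P:quotient} shows that $N=\langle a,b,c,t,Y\rangle$ is normal with quotient $Q$.

Extend $\rho$ to $F*P$ by sending $P$ to the identity. We still have $\rho(u_j)=\rho(v_j)=1$, so Lemma~\ref{L:combination} applies as in Section~\ref{S:orders}, now with base group $F*P$. Thus $P$ embeds in $G$, and its image lies in $N$. Moreover, the kernel of $\rho\colon G\to F(a,b)$ is a free product of a free group and conjugates of subgroups of the left-orderable group $F*P$. This kernel is therefore left-orderable, and so is $G$ by Section~\ref{S:extensions}.
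\end{proof}

\begin{thebibliography}{Wis03}

\bibitem[AM15]{AM15}
Yago Antol\'{\i}n and Ashot Minasyan.
\newblock Tits alternatives for graph products.
\newblock {\em J. Reine Angew. Math.}, 704:55--83, 2015.

\bibitem[BG09]{BG09}
V.~V. Bludov and A.~M.~W. Glass.
\newblock Word problems, embeddings, and free products of right-ordered groups with amalgamated subgroup.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 99(3):585--608, 2009.

\bibitem[Bri16]{Bri16}
Martin~R. Bridson.
\newblock The strong profinite genus of a finitely presented group can be infinite.
\newblock {\em J. Eur. Math. Soc.}, 18, 2016. arXiv:1401.4084.

\bibitem[CR16]{CR16}
Adam Clay and Dale Rolfsen.
\newblock {\em Ordered groups and topology}, volume 176 of {\em Grad. Stud. Math.}
\newblock American Mathematical Society, Providence, RI, 2016.

\bibitem[CW09]{CW09}
Owen Cotton-Barratt and Henry Wilton.
\newblock Conjugacy separability of 1-acylindrical graphs of free groups.
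\newblock arXiv:0906.0101, 2009.

\bibitem[D\v{S}20]{DS20}
Warren Dicks and Zoran \v{S}uni\'c.
\newblock Orders on trees and free products of left-ordered groups.
\newblock {\em Can. Math. Bull.}, 63(2):335--347, 2020.

\bibitem[HW08]{HW08}
Fr\'ed\'eric Haglund and Daniel~T. Wise.
\newblock Special cube complexes.
\newblock {\em Geom. Funct. Anal.}, 17(5):1551--1620, 2008.

\bibitem[LS01]{LS01}
Roger~C. Lyndon and Paul~E. Schupp.
\newblock {\em Combinatorial group theory}.
\newblock Classics in Mathematics. Springer, Berlin, 2001.

\bibitem[Rip82]{Rip82}
E.~Rips.
\newblock Subgroups of small cancellation groups.
\newblock {\em Bull. Lond. Math. Soc.}, 14:45--47, 1982.

\bibitem[Ser80]{Ser80}
Jean-Pierre Serre.
\newblock {\em Trees}.
\newblock Springer, Berlin, 1980.

\bibitem[Ste23]{Ste23}
Markus Steenbock.
\newblock Subgroups and diversity of left-orderable small cancellation groups.
\newblock arXiv:2312.12120, 2023.

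\bibitem[\v{S}un13]{Sun13}
Zoran \v{S}uni\'c.
\newblock Explicit left orders on free groups extending the lexicographic order on free monoids.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 351(13-14):507--511, 2013.

\bibitem[Wis03]{Wis03}
Daniel~T. Wise.
\newblock A residually finite version of Rips's construction.
\newblock {\em Bull. Lond. Math. Soc.}, 35(1):23--29, 2003.

\end{thebibliography}

\end{document}
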